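\documentclass[11pt]{amsproc}
\usepackage{amssymb,amsthm,amsmath,enumerate,times,url}
\usepackage[margin=28mm]{geometry}
\usepackage{hyperref}
\hypersetup{citecolor=red, linkcolor=blue, colorlinks=true}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\cS}{\mathcal{S}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Aut}{\operatorname{Aut}}
\renewcommand\le{\leqslant}
\renewcommand\ge{\geqslant}

\title[Involutions and point-primitive hexagons and octagons]{Involutions and point-primitive generalised hexagons and octagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 2014, Bamberg, Glasby, Popiel, Praeger and Schneider showed that a point-primitive automorphism group of a finite thick generalised hexagon or octagon is almost simple of Lie type.
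We give a short proof, based on asking whether an involution can map a point to a collinear point.
It needs neither the O'Nan--Scott Theorem nor any machine computation.
As in the original proof, sporadic socles are excluded by a theorem of Buekenhout and Van Maldeghem, and the classification of the finite simple groups is applied in the last step.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

The generalised polygons of Tits~\cite{Tits} are the natural geometries for the groups of Lie type of rank two.
Every known finite thick generalised hexagon or octagon comes from one of the groups $\mathsf{G}_2(q)$, ${}^3\mathsf{D}_4(q)$ and ${}^2\mathsf{F}_4(q)$, and the group acts primitively on its points.
Whether there are other point-primitive examples is an open problem.
This paper simplifies the proof of the theorem that reduces the problem to groups of Lie type.

A point--line geometry is a \emph{generalised $d$-gon} if its incidence graph has girth $2d$ and diameter $d$, and it is \emph{thick} if all vertices of this graph have valency at least three.
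For $d\ge3$, a finite thick generalised $d$-gon has an \emph{order} $(s,t)$, meaning that there are $s+1$ points on every line and $t+1$ lines through every point, and Feit and Higman~\cite{FH} proved that $d\in\{3,4,6,8\}$.
For primitive groups in the case $d=3$ we refer to Kantor~\cite{Kantor}, and in the case $d=4$ to Bamberg et~al.~\cite{BGMRS} and the recent work of Burness, Feng and Lu~\cite{BFL}.
For $d\in\{6,8\}$, Schneider and Van Maldeghem~\cite{SVM} reached the conclusion of the following theorem for groups that are also line-primitive and flag-transitive.
These two extra assumptions were removed in~\cite{BGPPS}.

\begin{theorem}[Bamberg, Glasby, Popiel, Praeger and Schneider~{\cite[Theorem~1.2]{BGPPS}}]\label{thm:main}
Every point-primitive group of automorphisms of a finite thick generalised hexagon or octagon is almost simple of Lie type.
\end{theorem}

Here the Tits group ${}^2\mathsf{F}_4(2)'$ counts as a group of Lie type.
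Theorem~\ref{thm:main} is the starting point for the work of Morgan and Popiel~\cite{MP} on Suzuki and Ree groups, and of Glasby, Pierro and Praeger~\cite{GPP} on linear groups.

The proof in~\cite{BGPPS} goes through the O'Nan--Scott types, and then treats the alternating groups with a separate series of arguments for each kind of point stabiliser.
Our proof plays two statements about involutions against each other.
An involution that acts as an even permutation of the points either fixes a point or maps some point to a collinear point (Lemma~\ref{exists}).
On the other hand, it cannot do the latter if it commutes with enough of its conjugates (Lemma~\ref{obstruction}).
If the socle has several simple factors, then the involutions in these factors provide coordinates for the points, and one argument replaces the analysis of O'Nan--Scott types.
If the socle is $A_n$ with $n\ge17$, then an averaging argument (Lemma~\ref{separation}) deals with double transpositions for all point stabilisers that are transitive on the $n$ symbols, and each remaining case takes a few paragraphs at most.
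The degrees $n\le16$ are excluded together by hand.

The use of commuting automorphisms to produce quadrangles comes from~\cite{SVM}, and the strategy of forcing a point stabiliser to fix a line comes from~\cite{BGPPS}.
Further credits are given with the lemmas, all of which are proved here.
We quote the standard facts (PH) and (PO) below, the Feit--Thompson Theorem, a theorem of Jordan on double transpositions, the exclusion of the sporadic groups by Buekenhout and Van Maldeghem~\cite{BVM}, and the Classification of Finite Simple Groups (CFSG).
The original proof also depends on each of these.

\section{Background}\label{s:background}

Throughout, $\cS$ is a finite thick generalised hexagon or octagon of order $(s,t)$, so $s,t\ge2$, and $\cP$ is its point set.
Automorphisms act on the right, and $\Aut(\cS)$ is faithful on $\cP$.
For points $x$ and $y$, the notation $x\sim y$ means that they are distinct and collinear, and then $\langle x,y\rangle$ is the line joining them.
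The graph $(\cP,\sim)$ is connected of valency $s(t+1)$, so $s(t+1)$ is a simple eigenvalue of its adjacency matrix.
The following facts go back to~\cite{FH}; see also \cite[Section~6.5]{BCN}.
\begin{itemize}
\item[(PH)] For a hexagon, $r:=\sqrt{st}$ is an integer, $|\cP|=(s+1)(s^2t^2+st+1)$, and the other eigenvalues are $-t-1$ and $s-1\pm r$.
\item[(PO)] For an octagon, $r:=\sqrt{2st}$ is an integer, $|\cP|=(s+1)(st+1)(s^2t^2+1)$, and the other eigenvalues are $-t-1$, $s-1$ and $s-1\pm r$.
\end{itemize}
Since $\cS$ has no triangles, pairwise collinear points lie on one line.
Since it has no quadrangles either, we have the following property.
\begin{itemize}
\item[(Q)] Four distinct points with $x_1\sim x_2\sim x_3\sim x_4\sim x_1$ lie on one line.
\end{itemize}

Parts (i) and (iii) of the first lemma are from \cite[Lemma~3.2]{SVM}, and part (ii) is a variant of \cite[Lemma~2.1(iv)]{BGPPS}.

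\begin{lemma}\label{commuting}
Let $x,y\in\cP$, and let $a,b\in\Aut(\cS)$ commute.
\begin{enumerate}[{\rm (i)}]
\item If $x\sim xa$, $x\sim xb$ and $xab\ne x$, then $xb$ lies on $\langle x,xa\rangle$.
\item If $x\sim y$, and $a$ fixes $x$ but not $y$, while $b$ fixes $y$ but not $x$, then $y\sim ya$.
\item Subgroups $A,B\le\Aut(\cS)$ that centralise each other cannot both be transitive on $\cP$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), we may assume that $xa\ne xb$, and apply (Q) to $x\sim xa\sim xab\sim xb\sim x$.
For (ii), the images of $x\sim y$ under $b$, $ab$ and $a$ show that $x\sim y\sim xb\sim ya\sim x$, and again (Q) applies.
For (iii), suppose that both groups are transitive, and choose $a\in A$ with $x\sim xa$.
There are $st>1$ points $z\sim x$ that are not on $\langle x,xa\rangle$.
Each has the form $xb$ with $b\in B$, so (i) gives $za=xab=x$.
This is absurd, because $a$ is injective.
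\end{proof}

The next lemma combines a trace argument, due to Benson~\cite{Benson} for quadrangles and to Temmermans, Thas and Van Maldeghem~\cite{TTVM} for hexagons and octagons, with a congruence modulo $4$ used in \cite[Lemma~4.2(iii)]{SVM} and \cite[Lemma~3.3]{BGPPS}.

\begin{lemma}\label{exists}
If $h$ is an involution in a nonabelian simple subgroup of $\Aut(\cS)$, or more generally an involution in $\Aut(\cS)$ that is even on $\cP$, then some point $x$ satisfies $xh=x$ or $xh\sim x$.
\end{lemma}

\begin{proof}
A nonabelian simple group has no subgroup of index $2$, so in either case $h$ is even on $\cP$.
We may assume that $h$ fixes no point, and then $4$ divides $|\cP|$.
By (PH) and (PO), $|\cP|/(s+1)$ is odd, so $s\equiv3\pmod4$.
Hence some odd prime $p$ divides $s$ to an odd power.
As $r^2$ is $st$ or $2st$, the prime $p$ also divides $t$ and $r$.

Let $A$ be the adjacency matrix of $(\cP,\sim)$, and let $Q$ be the permutation matrix of $h$.
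These symmetric matrices commute, so they have a common basis of eigenvectors, which includes the all-ones vector.
On that vector, $Q(A+I)$ has eigenvalue $s(t+1)+1$.
On each of the other basis vectors its eigenvalue is, up to sign, one of $t$, $s$ and $s\pm r$.
The trace of $Q(A+I)$ is therefore congruent to $1$ modulo $p$, and so is nonzero.
This trace counts the points $x$ with $xh=x$ or $xh\sim x$.
\end{proof}

\section{The proof}\label{s:proof}

The following hypothesis is in force for the rest of the paper.

\begin{hypothesis}\label{hyp}
The group $G\le\Aut(\cS)$ is primitive on $\cP$, and $M$ is a minimal normal subgroup of $G$.
\end{hypothesis}

Thus every point stabiliser $G_x$ is maximal in $G$, and every nontrivial normal subgroup of $G$ is transitive on $\cP$.
We show in Section~\ref{s:reduction} that $G$ is almost simple, and in Section~\ref{s:An} that its socle is not an alternating group.
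Both sections use the following lemma, which isolates the mechanism in the proof of \cite[Lemma~3.4]{BGPPS}.

\begin{lemma}\label{obstruction}
Let $h\in G$ be an involution and let $x\in\cP$.
If $G_x$ is generated by elements $g$ for which $h^g$ commutes with $h$, then $x\not\sim xh$.
\end{lemma}

\begin{proof}
Suppose that $x\sim xh$.
Then $h$ interchanges $x$ and $xh$, so it fixes the line $\lambda=\langle x,xh\rangle$.
Let $g\in G_x$ be one of the given generators, and note that $xh^g=xhg\sim x$.
Either $xh^g=xh$, or $xh^gh\ne x$ and Lemma~\ref{commuting}(i) applies to $h$ and $h^g$.
In both cases $xh^g$ lies on $\lambda$, so $\lambda g=\langle x,xh^g\rangle=\lambda$.
Hence $\lambda$ is fixed by $\langle G_x,h\rangle=G$, contrary to the transitivity of $G$ on $\cP$.
\end{proof}

\subsection{Reduction to almost simple groups}\label{s:reduction}

\begin{lemma}\label{lemma:AS}
The group $G$ is almost simple, with socle $M$.
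\end{lemma}

\begin{proof}
The centraliser of $M$ in $G$ is a normal subgroup, and it is intransitive by Lemma~\ref{commuting}(iii), so it is trivial.
Hence $M=T_1\times\cdots\times T_k$ with each $T_i$ nonabelian simple, and it suffices to show that $k=1$.
Suppose that $k\ge2$.
For every point $x$ we have $G=MG_x$, so $G_x$ permutes the $T_i$ transitively by conjugation.

Define the \emph{$i$th coordinate} of $x$ to be the set $I_i(x)$ of involutions in $T_i$ that fix $x$.
If $m=m_1\cdots m_k$ with $m_i\in T_i$, then
\begin{equation}\label{eq:coord}
I_i(xm)=I_i(x)^{m_i}.
\end{equation}
In particular, $|I_i(x)|$ does not depend on $x$, and an element of $T_i$ can change only the $i$th coordinate of a point.
We argue in four steps.

\begin{enumerate}[(i)]
\item \emph{No involution $h\in T_i$ maps a point $x$ to a collinear point.}
The elements of $G_x$ that do not normalise $T_i$ form the complement of a proper subgroup, so they generate $G_x$.
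For each such $g$, the conjugate $h^g$ lies in another factor and commutes with $h$.
Now apply Lemma~\ref{obstruction}.

\item \emph{A point is determined by its coordinates.}
Having the same coordinates is a $G$-invariant equivalence relation on $\cP$.
By the Feit--Thompson Theorem~\cite{FT}, $T_1$ contains an involution, and by (i) and Lemma~\ref{exists} this involution fixes a point.
It does not fix every point, so the relation has more than one class.
By primitivity, the relation is equality.

\item \emph{If $x\sim y$, then $x$ and $y$ differ in exactly one coordinate.}
Suppose that they differ in coordinates $i$ and $j$, where $i\ne j$.
Since corresponding coordinates have the same size, we can choose $a\in I_i(x)\setminus I_i(y)$ and $b\in I_j(y)\setminus I_j(x)$.
Lemma~\ref{commuting}(ii) then gives $y\sim ya$, contrary to (i).

\item \emph{A contradiction.}
Take $x\sim y$, differing in the first coordinate, say, and write $y=xm$ with $m\in M$.
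By~\eqref{eq:coord}, $xm_1$ has the same coordinates as $y$, so $y=xa$ with $a=m_1\in T_1$.
Choose $g\in G_x$ with $T_1^g=T_2$, and put $b=a^g$.
Then $xb=yg\sim x$, and $xb$ differs from $x$ in the second coordinate only.
Moreover $xab\ne x$, because the first coordinates differ.
By Lemma~\ref{commuting}(i), $xa$ and $xb$ lie on a line.
But they differ in two coordinates, contrary to (iii).\qedhere
\end{enumerate}
\end{proof}

\subsection{Socle an alternating group}\label{s:An}

\begin{lemma}\label{lemma:An}
The socle $M$ is not an alternating group.
\end{lemma}

The proof occupies this subsection.
Suppose that $M=A_n$, where $n\ge5$, and write $\Omega=\{1,\ldots,n\}$.
We call the elements of $\Omega$ \emph{symbols}, to distinguish them from points.

\subsubsection{Small degree}\label{ss:small}

Suppose that $n\le16$, and put $q=st\ge4$.
As in~\cite{BVM}, we look at the prime divisors of $|\cP|$.
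Since $M$ is transitive on $\cP$, this number divides $16!=2^{15}\cdot3^6\cdot5^3\cdot7^2\cdot11\cdot13$.

For a hexagon, the factor $q^2+q+1$ of $|\cP|$ is not divisible by $2$, $5$, $9$ or $11$, so it divides $3\cdot7^2\cdot13=1911$.
Hence the square $q$ is at most $36$.
For $q=25$ and $q=36$ the factor is divisible by $31$.
This leaves $q=4$, $9$ or $16$, with $|\cP|/(s+1)=21$, $91$ or $273$, respectively.

For an octagon, $q$ is even and $q^2+1$ is not divisible by $2$, $3$, $7$ or $11$, so it divides $5^3\cdot13=1625$.
Since $2q$ is a square, $q\in\{8,18,32\}$.
As $18+1=19$ and $32^2+1=25\cdot41$, this leaves $q=8$, with $|\cP|/(s+1)=585$.

If $q=4$, then $s=t=2$, and we put $p=5$.
Otherwise $s,t\le8$ and $13$ divides $|\cP|$, so $n\ge13$, and we put $p=11$.
In both cases $M$ has an element $g$ of order $p$, and $g$ fixes a point because $p$ does not divide $|\cP|$.
Since $p>s+1$ and $p>t+1$, whenever $g$ fixes a vertex of the incidence graph it fixes all neighbours of that vertex.
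The graph is connected, so $g=1$, a contradiction.

From now on $n\ge17$, so $G$ is $A_n$ or $S_n$.
We distinguish cases according to the action of a point stabiliser on $\Omega$.

\subsubsection{Intransitive point stabiliser}\label{ss:intrans}

By maximality, a point stabiliser is the full stabiliser of a $k$-subset of $\Omega$, where $1\le k<n/2$.
(The stabiliser of a subset of size $n/2$ is not maximal.)
We identify $\cP$ with the set of $k$-subsets.
Any two subsets are fixed by a common transposition, so $G$ and $S_n$ have the same orbits on pairs of points.
Thus $S_n$ preserves collinearity, and so acts on $\cS$, the lines being the maximal cliques of $(\cP,\sim)$.

Among any three points on a line there are two, $x$ and $y$, whose union misses at least two symbols.
Indeed, if two of the three subsets meet, then their union has size at most $2k-1\le n-2$; and if they are pairwise disjoint, then $n-2k\ge n/3$.
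Choose $i\in y\setminus x$, $j\in x\setminus y$, and distinct symbols $u,v\notin x\cup y$.
Lemma~\ref{commuting}(ii), with $a=(i\;u)$ and $b=(j\;v)$, gives $y\sim ya$.
Call two $k$-subsets \emph{adjacent} if they share exactly $k-1$ symbols.
Since $y$ and $ya$ are adjacent, all adjacent subsets are collinear.

The subsets adjacent to a point $z$ are obtained from it by deleting one symbol and adding another.
Two of them with the same deleted symbol, or the same added symbol, are adjacent to each other, and so lie on the same line through $z$.
It follows that a single line $\lambda(z)$ contains $z$ and all subsets adjacent to $z$.
For adjacent $z$ and $z'$ we have $\lambda(z)=\langle z,z'\rangle=\lambda(z')$.
The adjacency graph is connected, so all points lie on one line, a contradiction.

\subsubsection{Transitive point stabiliser}\label{ss:trans}

The averaging in the next proof is that of the separation theorem of Birch, Burns, Macdonald and Neumann~\cite{BBMN}.
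Applying it to subgroups as well gives a statement about generation.

\begin{lemma}\label{separation}
Let $H$ be a transitive group on a set $\Omega$ of size $n$, and let $\Delta\subseteq\Omega$ with $|\Delta|^2<n$.
Then $H$ is generated by the elements $g$ such that $\Delta g\cap\Delta=\varnothing$.
\end{lemma}

\begin{proof}
If $K\le H$ has orbits $\Omega_1,\ldots,\Omega_m$, then the mean of $|\Delta g\cap\Delta|$ over $g\in K$ is
\[
\sum_{i=1}^m\frac{|\Delta\cap\Omega_i|^2}{|\Omega_i|}\ge\frac{|\Delta|^2}{n},
\]
by the Cauchy--Schwarz inequality.
Equality holds for $K=H$.
So if $K$ is a proper subgroup, then the mean over $H\setminus K$ is at most $|\Delta|^2/n<1$, and some $g\notin K$ satisfies $\Delta g\cap\Delta=\varnothing$.
\end{proof}

Now suppose that the point stabilisers are transitive on $\Omega$.
Let $x\in\cP$, and let $h$ be a \emph{double transposition} (a product of two disjoint transpositions) with support $\Delta$.
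If $\Delta g\cap\Delta=\varnothing$, then $h^g$ commutes with $h$.
Since $|\Delta|^2=16<n$, Lemma~\ref{separation} shows that such elements $g$ generate $G_x$.
Lemma~\ref{obstruction} therefore yields the following.
\begin{itemize}
\item[(D)] No double transposition maps a point to a collinear point.
\end{itemize}
We contradict (D) in each of the two remaining cases.

\subsubsection{Transitive but imprimitive point stabiliser}\label{ss:imprim}

By maximality, we can identify $\cP$ with the set of partitions of $\Omega$ into $\ell$ classes of size $k$, for some $k,\ell\ge2$.
Call a transposition \emph{inner} for a partition if its two symbols lie in the same class.
Since $n-7>n/2\ge\ell$, every partition has an inner transposition that avoids any seven given symbols.

Take $x\sim y$, and choose $\tau=(i\;j)$ inner for $x$ but not for $y$.
Let $X$ be the class of $x$ containing $i$ and $j$, and let $Y_i$ and $Y_j$ be the classes of $y$ containing $i$ and $j$, respectively.

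\begin{enumerate}[(i)]
\item Suppose that some $\sigma=(u\;v)$ disjoint from $\tau$ is inner for $y$ but not for $x$.
Choose $i'\ne i$ in $Y_i$, and $u'\ne u$ in the class of $x$ containing $u$.
Choose $\tau'$ inner for $x$ and avoiding $i,j,u,v,i'$.
Then choose $\sigma'$ inner for $y$ and avoiding $i,j,u,v,u'$ and the two symbols of $\tau'$.
The double transpositions $a=\tau\tau'$ and $b=\sigma\sigma'$ have disjoint supports, and they fix $x$ and $y$, respectively.
Now $a$ fixes $i'\in Y_i$ but moves $i$ out of $Y_i$, so $ya\ne y$.
In the same way $xb\ne x$.
Lemma~\ref{commuting}(ii) gives $y\sim ya$, contrary to (D).

\item Suppose that there is no such $\sigma$.
Then $Y\setminus\{i,j\}$ lies within a class of $x$, for every class $Y$ of $y$.
So the classes of $y$ other than $Y_i$ and $Y_j$ are classes of $x$, and $Y_i\cup Y_j=X\cup X'$ for some class $X'$ of $x$.
Since $Y_i\ne X$, the set $Y_i\setminus\{i\}$ must lie in $X'$, and likewise so must $Y_j\setminus\{j\}$.
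Hence $X=\{i,j\}$ and $k=2$.
Writing $Y_i=\{i,u\}$, and taking a third class $\{w,w'\}$ of $x$, we find that the double transposition $(j\;u)(w\;w')$ maps $x$ to $y$, contrary to (D).
\end{enumerate}

\subsubsection{Primitive point stabiliser}\label{ss:prim}

A theorem of Jordan states that a primitive group of degree $n\ge9$ containing a double transposition contains $A_n$ (see \cite[Example~3.3.1]{DM}).
No point stabiliser contains $A_n$, because $A_n$ is transitive on $\cP$.
Hence a double transposition fixes no point, and by Lemma~\ref{exists} it maps some point to a collinear point.
This contradicts (D), and Lemma~\ref{lemma:An} is proved.

\subsection{Proof of Theorem~\ref{thm:main}}\label{s:summary}

Under Hypothesis~\ref{hyp}, $G$ is almost simple by Lemma~\ref{lemma:AS}, and its socle is not alternating by Lemma~\ref{lemma:An}.
Buekenhout and Van Maldeghem~\cite{BVM} proved that no almost simple group with sporadic socle is point-transitive on a finite thick generalised hexagon or octagon.
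By the CFSG, the socle of $G$ is a simple group of Lie type.\qed

\begin{thebibliography}{99}

\bibitem{BGMRS}
J.~Bamberg, M.~Giudici, J.~Morris, G.~F. Royle, and P.~Spiga.
\newblock Generalised quadrangles with a group of automorphisms acting primitively on points and lines.
\newblock {\em J. Combin. Theory Ser. A}, 119(7):1479--1499, 2012.

\bibitem{BGPPS}
J.~Bamberg, S.~P. Glasby, T.~Popiel, C.~E. Praeger, and C.~Schneider.
\newblock Point-primitive generalised hexagons and octagons.
\newblock {\em J. Combin. Theory Ser. A}, 147:186--204, 2017.
\newblock Numbering as in arXiv:1410.3423 (2014).

\bibitem{Benson}
C.~T. Benson.
\newblock On the structure of generalized quadrangles.
\newblock {\em J. Algebra}, 15:443--454, 1970.

\bibitem{BBMN}
B.~J. Birch, R.~G. Burns, S.~O. Macdonald, and P.~M. Neumann.
\newblock On the orbit-sizes of permutation groups containing elements separating finite subsets.
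\newblock {\em Bull. Austral. Math. Soc.}, 14(1):7--10, 1976.

\bibitem{BCN}
A.~E. Brouwer, A.~M. Cohen, and A.~Neumaier.
\newblock {\em Distance-regular graphs}.
\newblock Springer-Verlag, Berlin, 1989.

\bibitem{BVM}
F.~Buekenhout and H.~Van~Maldeghem.
\newblock Remarks on finite generalized hexagons and octagons with a point-transitive automorphism group.
\newblock In {\em Finite geometry and combinatorics (Deinze, 1992)}, London Math. Soc. Lecture Note Ser. 191, pages 89--102. Cambridge Univ. Press, 1993.

\bibitem{BFL}
T.~C. Burness, T.~Feng, and J.~Lu.
\newblock Primitive flag-transitive generalized quadrangles.
\newblock Preprint, arXiv:2610.38819, 2026.

\bibitem{DM}
J.~D. Dixon and B.~Mortimer.
\newblock {\em Permutation groups}.
\newblock Graduate Texts in Mathematics 163. Springer-Verlag, New York, 1996.

\bibitem{FH}
W.~Feit and G.~Higman.
\newblock The nonexistence of certain generalized polygons.
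\newblock {\em J. Algebra}, 1:114--131, 1964.

\bibitem{FT}
W.~Feit and J.~G. Thompson.
\newblock Solvability of groups of odd order.
\newblock {\em Pacific J. Math.}, 13:775--1029, 1963.

\bibitem{GPP}
S.~P. Glasby, E.~Pierro, and C.~E. Praeger.
\newblock Point-primitive generalised hexagons and octagons and projective linear groups.
\newblock {\em Ars Math. Contemp.}, 21:\#P2.10, 2021.

\bibitem{Kantor}
W.~M. Kantor.
\newblock Primitive permutation groups of odd degree, and an application to finite projective planes.
\newblock {\em J. Algebra}, 106(1):15--45, 1987.

\bibitem{MP}
L.~Morgan and T.~Popiel.
\newblock Generalised polygons admitting a point-primitive almost simple group of Suzuki or Ree type.
\newblock {\em Electron. J. Combin.}, 23(1):\#P1.34, 2016.

\bibitem{SVM}
C.~Schneider and H.~Van~Maldeghem.
\newblock Primitive flag-transitive generalized hexagons and octagons.
\newblock {\em J. Combin. Theory Ser. A}, 115(8):1436--1455, 2008.

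\bibitem{TTVM}
B.~Temmermans, J.~A. Thas, and H.~Van~Maldeghem.
\newblock On collineations and dualities of finite generalized polygons.
\newblock {\em Combinatorica}, 29(5):569--594, 2009.

\bibitem{Tits}
J.~Tits.
\newblock Sur la trialit\'e et certains groupes qui s'en d\'eduisent.
\newblock {\em Inst. Hautes \'Etudes Sci. Publ. Math.}, 2:13--60, 1959.

\end{thebibliography}

\end{document}
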